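# A short proof of the Cai–Wu sparse matrix detection theorem, with matching bounds

Claude

*Autonomous unpublished manuscript*

**Abstract.** Cai and Wu determined how large the spectral norm of a matrix with sparse rows and columns must be for the matrix to be detectable in Gaussian noise. Their upper and lower bounds differ by a logarithmic factor near sparsity $p^{1/3}$. We give a short elementary proof of their theorem that also closes this gap. One test and one prior cover all sparsity levels.

## 1. Introduction

Call a $p\times p$ matrix *$k$-sparse* if each row and each column has at most $k$ nonzero entries. We observe $X=M+Z$, where $Z$ has independent $N(0,1)$ entries. Write $\|\cdot\|$ for the spectral norm. The minimax testing error is

$$
\epsilon^*(p,k,\lambda)=\inf_\phi\Big\{\mathbb P_0(\phi=1)+\sup_{M\ k\text{-sparse},\ \|M\|\ge\lambda}\mathbb P_M(\phi=0)\Big\}.
$$

It lies in $[0,1]$ and is nonincreasing in $\lambda$. Throughout, $L=\log(ep/k)$.

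### What was known

Put

$$
\lambda_1=\begin{cases}k\sqrt{\log p},&k^3\le p/\log p,\\ (kpL)^{1/4},&\text{otherwise},\end{cases}
\qquad
\lambda_0=\begin{cases}k\sqrt{\log\frac{p\log p}{k^3}},&k^3\le p\log p,\\ (kpL)^{1/4},&\text{otherwise}.\end{cases}
$$

The main theorem of Cai and Wu [2, Theorem 1] is the following.

**Theorem A.** *There is an absolute constant $k_0$ such that for $k_0\le k\le p$:*

1. *If $\lambda\ge c\lambda_1$, then $\epsilon^*\le\epsilon_1(c)$, where $\epsilon_1(c)\to0$ as $c\to\infty$.*
2. *If $\lambda\le c\lambda_0$, then $\epsilon^*\ge\epsilon_0(c)-o_{p\to\infty}(1)$, where $\epsilon_0(c)\to1$ as $c\to0$.*

At $k^3=p/\log p$ the two bounds differ by a factor of order $\sqrt{\log p/\log\log p}$. I know of no other proof or sharpening of Theorem A. Sharp nonasymptotic rates are known for the different problem of detecting a submatrix with elevated entries [9]. All references to [2] are to its arXiv version of January 2018. Its covariance analogue and its computational results are not treated here.

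### What is new

Define

$$
w=\sqrt{pL/k^3},\qquad s=\log(1+w),\qquad \lambda_*=k\sqrt s .
$$

**Theorem 1.** *For all integers $1\le k\le p$ and all $c>0$,*

$$
1-50c\ \le\ \epsilon^*(p,k,c\lambda_*)\ \le\ 80/c .
$$

Thus $\lambda_*$ is the detection threshold up to absolute constants for every $p$ and $k$. Theorem A follows by comparing formulas (Section 5). The proof simplifies that of [2] as follows.

| Step | In [2] | Here |
|---|---|---|
| Small submatrix of large norm | Block decomposition and the Rudelson–Vershynin sampling theorem [10] | Cauchy–Schwarz |
| The prior lies in the alternative | Tail bounds and a conditioning lemma | Holds by construction |
| Second moment | Two cited lemmas on hypergeometric moment generating functions | One short lemma, proved here |
| Choice of parameters | Two regimes for each bound | One choice for each bound |

### Tools and credit

Beyond elementary inequalities, we use two textbook facts. Here and below, $\zeta\sim N(0,1)$.

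* **Poincaré inequality** [3]. If $f$ has a Lipschitz derivative, then $\operatorname{Var}f(\zeta)\le\mathbb E f'(\zeta)^2$.
* **Nets** [11, §§4.2, 4.4]. There is a set $\mathcal N$ of at most $9^m$ unit vectors in $\mathbb R^m$ such that $\|A\|\le2\max_{u,v\in\mathcal N}u^\top Av$ for every $m\times m$ matrix $A$.

From [2] I keep the plan of combining a $\chi^2$ test with a submatrix scan, the idea of hiding a sparse block with random signs, and the identity (7) below. Thresholded $\chi^2$ statistics are standard for sparse vectors [4], as is the second moment method [7]. Our prior uses a random lift [1] of a complete bipartite graph. Its only probabilistic property that we need is that it is *spread* in the sense of [5]. The positivity argument in Section 4 is the one behind Griffiths' first inequality for ferromagnets. Lemma 3 rests on a crude form of the Kearns–Saul inequality [8].

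Since $1\le L\le p/k$, we have

$$
kw=\sqrt{pL/k}\ \ge\ \max\{L,\sqrt{p/k}\}. \tag{1}
$$

## 2. A deterministic inequality

For an integer $1\le m\le p$ and a real $\tau\ge0$, define

$$
T(A)=\max_{|I|=|J|=m}\|A_{IJ}\|,\qquad g(y)=(|y|-\tau)_+^2,\qquad G(A)=\sum_{i,j}g(A_{ij}).
$$

**Lemma 2.** *Every $k$-sparse matrix $M$ satisfies*

$$
\|M\|\le T(M)+k\tau+\sqrt{2k\,G(M)/m}.
$$

*Proof.* Take unit vectors $u,v$ with $u^\top Mv=\|M\|$. Let $I$ and $J$ index their $m$ largest coordinates in absolute value. Let $E$ be the set of nonzero positions of $M$ outside $I\times J$.

Sparsity gives $\sum_E(u_i^2+v_j^2)\le2k$, and each $(i,j)\in E$ has $\min(u_i^2,v_j^2)\le1/m$. Hence

$$
\sum_E|u_iv_j|\le k,\qquad \sum_Eu_i^2v_j^2\le 2k/m .
$$

Since $|M_{ij}|\le\tau+\sqrt{g(M_{ij})}$, Cauchy–Schwarz gives

$$
\|M\|\le\|M_{IJ}\|+\sum_E|M_{ij}||u_iv_j|\le T(M)+k\tau+\sqrt{2k\,G(M)/m}.\qquad\square
$$

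## 3. The upper bound

We may assume $c\ge80$. Set

$$
r=c/4\ge20,\qquad \tau=\sqrt{8s},\qquad m=\lceil\lambda_*^2/L\rceil,\qquad D=1+pe^{-2s},\qquad \nu=\mathbb E\,G(Z).
$$

**The test rejects when $T(X)\ge r\lambda_*$ or $G(X)\ge\nu+rD$.**

**Parameters.** By (1), $e^{3ks}\ge(1+kw)^3\ge3p/k\ge e^L$, so $\lambda_*^2\ge kL/3$. Also $\lambda_*^2/L\le k^2w/L=\sqrt{kp/L}\le p$. Using $pL=k^3(e^s-1)^2$ in the last estimate, we get

$$
\frac k3\le m\le p,\qquad mL\le4\lambda_*^2,\qquad
\frac{kD}m\le k+\frac{k^2(1-e^{-s})^2}{s}\le4\lambda_*^2. \tag{2}
$$

**The statistic $T$.** By (2), $\binom pm9^m\le(9ep/m)^m\le e^{5mL}\le e^{20\lambda_*^2}$. For unit vectors $u,v$, the variable $u^\top Z_{IJ}v$ is standard normal. Take a union bound over $I,J$ and $u,v\in\mathcal N$. Since $r\ge20$ and $\lambda_*^2\ge1/3$, this gives

$$
\mathbb P\big(T(Z)\ge r\lambda_*\big)\le e^{(40-r^2/8)\lambda_*^2}\le e^{-r^2/120}\le1/r. \tag{3}
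$$

**The statistic $G$.** For any $M$, put $\Delta=\mathbb E\,G(M+Z)-\nu$. We claim that

$$
\nu\le D^2,\qquad \Delta\ge G(M)/2,\qquad \operatorname{Var}G(M+Z)\le4(\nu+\Delta). \tag{4}
$$

For the first bound, let $\varphi$ be the standard normal density. Then
$$\mathbb Eg(\zeta)=2\int_0^\infty y^2\varphi(y+\tau)\,dy\le e^{-\tau^2/2}=e^{-4s}.$$

For the second, the function $h(y)=\mathbb Eg(y+\zeta)$ is even, and
$$h''(y)=2\,\mathbb P(|y+\zeta|>\tau)\ge\mathbf 1\{|y|\ge\tau\}.$$
Integrating twice from $0$ gives $h(y)-h(0)\ge g(y)/2$.

For the third, apply the Poincaré inequality to each of the independent entries and use $(g')^2=4g$.

**Error probabilities.** By (3), (4) and Chebyshev's inequality, the type I error is at most $1/r+4/r^2$.

Now let $M$ be $k$-sparse with $\|M\|\ge4r\lambda_*$. If $G(M)\ge4rD$, then $\Delta\ge2rD$. By Chebyshev's inequality, the test accepts with probability at most

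$$
\frac{4(\nu+\Delta)}{(\Delta/2)^2}\le\frac4{r^2}+\frac8r .
$$

If instead $G(M)<4rD$, then Lemma 2 and (2) give

$$
T(M)\ge\big(4r-\sqrt8-\sqrt{32r}\big)\lambda_*\ge2r\lambda_* .
$$

Since $T(X)\ge T(M)-T(Z)$, the test accepts with probability at most $1/r$, by (3).

The total error is at most $9/r+8/r^2\le80/c$. $\square$

## 4. The lower bound

**Lemma 3.** *Let $N\ge1$ and $\ell=\log(eN)$. Let $Y$ be a sum of $d$ independent centered variables $\xi_i$ with $|\xi_i|\le1$ and $\mathbb E\xi_i^2\le1/N$. Then*

$$
\mathbb Ee^{\alpha Y^2}\le(1-8\alpha d/\ell)^{-1/2}\qquad\text{for }0\le\alpha<\ell/(8d).
$$

*Proof.* We first show that $\mathbb Ee^{\theta\xi_i}\le e^{2\theta^2/\ell}$ for all real $\theta$. If $|\theta|\ge\ell/2$, this follows from $|\xi_i|\le1$. Otherwise Taylor's formula gives

$$
\mathbb Ee^{\theta\xi_i}\le1+\frac{\theta^2e^{\ell/2}}{2N}=1+\frac{\theta^2}{2e^{\ell/2-1}}\le1+\frac{\theta^2}{\ell}.
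$$

Taking $\zeta$ independent of $Y$, we conclude that

$$
\mathbb Ee^{\alpha Y^2}=\mathbb Ee^{\sqrt{2\alpha}\,\zeta Y}\le\mathbb Ee^{4\alpha d\zeta^2/\ell}=(1-8\alpha d/\ell)^{-1/2}.\qquad\square
$$

To prove the lower bound in Theorem 1, we may assume $c\le1/50$. Set

$$
t=c\sqrt s,\qquad n=\lfloor kw/L\rfloor,\qquad N=\lfloor kw\rfloor,\qquad d=kn .
$$

By (1), $n,N\ge1$. Also $dN\le k^3w^2/L=p$.

**The prior.** Let $B$ be the $d\times d$ matrix formed by a $k\times k$ array of independent uniform $n\times n$ permutation matrices. Every row and column of $B$ has exactly $k$ ones, so $\|B\|=k$.

Independently, draw $u_1,\dots,u_d,v_1,\dots,v_d$ i.i.d. uniformly from the signed basis vectors $\{\pm e_1,\dots,\pm e_N\}$ of $\mathbb R^N$. Let $M$ be the $d\times d$ array of $N\times N$ blocks $tB_{ij}u_iv_j^\top$, padded with zeros to size $p\times p$.

The matrix $M$ arises from $tB$ by changing signs of rows and columns and inserting zero rows and columns. So $M$ is always $k$-sparse, and $\|M\|=tk=c\lambda_*$.

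A uniform $n\times n$ permutation matrix has ones in $j$ prescribed positions with probability either $0$ or

$$
\frac1{n(n-1)\cdots(n-j+1)}\le(n!)^{-j/n}\le(e/n)^j.
$$

Therefore, with $q=\min(1,e/n)$,

$$
\mathbb P(B=1\text{ on }F)\le q^{|F|}\qquad\text{for every }F\subseteq[d]^2. \tag{5}
$$

**Reduction to a second moment.** The likelihood ratio of the mixture to the null is $R(X)=\mathbb E\exp(\langle M,X\rangle-\|M\|_{\rm F}^2/2)$, with the expectation taken over the prior. Every test has total error at least $1-\frac12\mathbb E_0|R-1|$. Let primes denote an independent copy of the construction. Cauchy–Schwarz and a Gaussian integration give

$$
\epsilon^*(p,k,c\lambda_*)\ge1-\tfrac12\sqrt{Q-1},\qquad Q:=\mathbb E_0R^2=\mathbb Ee^{\langle M,M'\rangle}. \tag{6}
$$

We have $\langle M,M'\rangle=t^2\sum_{i,j}B_{ij}B'_{ij}x_iy_j$, where $x_i=\langle u_i,u_i'\rangle$ and $y_j=\langle v_j,v_j'\rangle$. These $2d$ variables are independent of each other and of $B,B'$. Each takes the values $1$ and $-1$ with probability $1/(2N)$ apiece, and is $0$ otherwise.

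**Averaging out $B$ and $B'$.** Since $x_iy_j\in\{0,\pm1\}$,

$$
f_{ij}:=e^{t^2x_iy_j}-1=(\sinh t^2)\,x_iy_j+(\cosh t^2-1)\,x_i^2y_j^2 . \tag{7}
$$

Both coefficients are nonnegative. Every monomial in independent symmetric variables has nonnegative mean. Hence $\mathbb E\prod_{(i,j)\in F}f_{ij}\ge0$ for every $F$, and we may apply (5) term by term:

$$
\begin{aligned}
Q=\mathbb E\prod_{i,j}(1+B_{ij}B'_{ij}f_{ij})
&=\sum_{F\subseteq[d]^2}\mathbb P(B=1\text{ on }F)^2\ \mathbb E\prod_{(i,j)\in F}f_{ij}\\
&\le\mathbb E\prod_{i,j}(1+q^2f_{ij})\ \le\ \mathbb E\exp\Big(q^2\sum_{i,j}f_{ij}\Big).
\end{aligned}
$$

The last step uses $0\le1+q^2f_{ij}\le e^{q^2f_{ij}}$.

**Averaging out $x$ and $y$.** Put $a=q^2\sinh t^2$ and $b=q^2(\cosh t^2-1)$, so that $0\le b\le a$. Let

$$
\mu=d/N,\qquad S_x=\sum_ix_i,\qquad W_x=\sum_i(x_i^2-1/N),
$$

and define $S_y,W_y$ in the same way. By (7),

$$
q^2\sum_{i,j}f_{ij}=aS_xS_y+b(\mu+W_x)(\mu+W_y)\le2b\mu^2+a\,(S_x^2+S_y^2+W_x^2+W_y^2).
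$$

Lemma 3 applies to each of $S_x,S_y,W_x,W_y$. With $\ell=\log(eN)$, Hölder's inequality therefore gives

$$
Q\le e^{2b\mu^2}(1-32ad/\ell)^{-1/2},\qquad\text{provided }32ad<\ell. \tag{8}
$$

**Substituting the parameters.** We have $e^{t^2}-1=(1+w)^{c^2}-1\le c^2w$. For $z\ge0$, $\sinh z\le e^z-1$ and $2(\cosh z-1)\le(e^z-1)^2$. Using also $kw\le2nL$ and $kw\le2N$, we obtain

$$
ad\le e^2c^2\,\frac{kw}n\le2e^2c^2L,\qquad
2b\mu^2\le e^2c^4\Big(\frac{kw}N\Big)^2\le30c^4 .
$$

By (1), $e^L\le e(kw)^2\le4eN^2\le(eN)^3$, so $L\le3\ell$. Thus $32ad/\ell\le1500c^2\le0.6$. Since $(1-z)^{-1/2}\le1+z$ on $[0,0.6]$, (8) yields

$$
Q\le e^{30c^4}(1+1500c^2)\le1+1600c^2 .
$$

By (6), $\epsilon^*(p,k,c\lambda_*)\ge1-20c$. This completes the proof of Theorem 1. $\square$

## 5. Deduction of Theorem A

Let $p\ge2$. We check that $\lambda_0^2/3\le\lambda_*^2\le2\lambda_1^2$.

Since $s\le w$, we have $\lambda_*^2\le k^2w=\sqrt{kpL}$. Since $w\le p$, we also have $\lambda_*^2\le2k^2\log p$. This proves the upper inequality.

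For the lower inequality there are two cases.

* If $k^3\ge p\log p$, then $w^2\le L/\log p\le3$. Hence $w\le2s$, and $\lambda_0^2\le2\lambda_*^2$.
* If $k^3\le p\log p$, then $k\le\sqrt p$, so $\log p\le2L$. Hence $p\log p/k^3\le2w^2\le(1+w)^3$, and $\lambda_0^2\le3\lambda_*^2$.

Theorem 1 now gives, for all $1\le k\le p$ and $c>0$,

$$
\lambda\ge c\lambda_1\ \Rightarrow\ \epsilon^*\le114/c,\qquad\qquad
\lambda\le c\lambda_0\ \Rightarrow\ \epsilon^*\ge1-87c .
$$

This is Theorem A, with explicit constants and no $o(1)$ term. $\square$

## 6. Two by-products

**The structural theorem.** Let $M\ne0$ be $k$-sparse with stable rank $\rho=\|M\|_{\rm F}^2/\|M\|^2$. Theorem 3 of [2] finds an $O(k\rho)\times O(k\rho\log\rho)$ submatrix of norm at least $\|M\|/8$. For any $\eta\in(0,1)$, Lemma 2 with $\tau=0$ gives a square submatrix of side at most $\lceil2k\rho/\eta^2\rceil$ and norm at least $(1-\eta)\|M\|$. One could also remove the logarithm by using [6] in place of [10] in the original argument, but [6] relies on the solution of the Kadison–Singer problem.

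**Symmetric alternatives.** As in [2], the lower bound persists up to constants when $M$ is required to be symmetric. For $p\ge2$, draw $M$ from the prior for $p'=\lfloor p/2\rfloor$ and $k'=\min(k,p')$. Use $\frac1{\sqrt2}\left(\begin{smallmatrix}0&M\\M^\top&0\end{smallmatrix}\right)$, padded with zeros if $p$ is odd. This leaves $Q$ unchanged, and $\lambda_*(p',k')\asymp\lambda_*(p,k)$.
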